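# How many electrons can cross a Stark saddle together?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the saddles that control the simultaneous escape of $N$ electrons from a nucleus of charge $Z$ in a static field, without assuming any symmetry. We prove that the largest $N$ for which a saddle lies below the field-free threshold is $2Z+o(Z/\ln Z)$. The regular polygon reaches only about $2\pi Z/\ln Z$. The upper limit follows from an energy inequality for all such saddles, and the matching saddles are obtained by a minimax construction.

## I. Introduction

Close to the threshold for the break-up of a Coulomb system the outgoing particles have to pass through a narrow region of configuration space. The classical motion in this region fixes the geometry of the final state and the threshold law, as in Wannier's treatment of two-electron escape [1]. In a strong and slowly varying laser field the region is centered on a saddle of the potential energy. A saddle of negative energy allows the electrons to leave together at energies at which this would be impossible without the field.

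This picture is due to Eckhardt and Sacha [2]. They proposed that $N$ electrons escape at the corners of a regular polygon, and found that for nuclear charge $Z=N$ this saddle disappears beyond $N=13$. The threshold law and the case of three electrons were treated in [3,4]. In [5] they corrected the repulsion energy of the polygon, which moves the limit to $N=472$. They also located other saddles numerically for $N\le 8$, and from $N=6$ on some of these lie below the polygon. The known limit thus belongs to one special family. Here we determine the limit for configurations of arbitrary shape.

The answer, $N\approx2Z$, recalls Lieb's bound $N<2Z+1$ for quantum atoms without field [6]. Lenzmann and Lewin [7] obtained dynamical bounds of this type from a virial identity with the vector field $|x|x$. In an electric field that identity contains a term of unknown sign, and our main step is to find a vector field that avoids it. The planar problem with logarithmic forces served as a guide. Its equilibria are zeros of Laguerre polynomials, which for $N\approx 2Z$ gather on closed curves around the origin [8]. We also borrow the smearing of point charges from Onsager [9], the treatment of pair sums through the stress tensor from the theory of Coulomb gases [10], and the minimax method from [11].

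## II. The model

As in [2,5] the field is frozen during the escape. It exerts a force $F>0$ along the unit vector $e$ of the $z$-axis, and the potential energy is (in atomic units)

$$V=\sum_{i<j}\frac1{d_{ij}}-\sum_i\frac Z{r_i}-F\sum_i z_i , \tag{1}$$

with positions $x_i\in\mathbb R^3$, $r_i=|x_i|$ and $d_{ij}=|x_i-x_j|$. Since $V$ is harmonic in each $x_i$, it has no local extrema. We call every stationary configuration a saddle and denote its energy by $V_s$.

The polygon is a saddle only if

$$Z>\frac14\sum_{j=1}^{N-1}\frac1{\sin(\pi j/N)}\sim\frac{N\ln N}{2\pi}, \tag{2}$$

so that it holds at most about $2\pi Z/\ln Z$ electrons.

Let $R(Z)=Z(\ln\ln Z/\ln Z)^{3/2}$. We will prove that there are absolute constants $C_1$ and $Z_0$ with the following properties.

**(A)** *If $Z\ge Z_0$, every saddle with $V_s\le0$ obeys*

$$V_s\ge2\sqrt{ZF}\,\bigl[N-2Z-C_1R(Z)\bigr]. \tag{3}$$

**(B)** *If $Z\ge Z_0$ and $2Z-Z/(8\ln Z)\le N\le 2Z-C_1Z^{13/14}$, there is a saddle with*

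$$V_s\le-\tfrac15\sqrt{ZF}\,(2Z-N).$$

**(C)** *For every $N\ge2$ there is a saddle with $V_s<0$ for all but finitely many values of*

$$Z>\min\{N-1,\ N/2+C_1N^{13/14}\}.$$

By (A) and (B), the largest electron number with a saddle of negative energy satisfies, for every large $Z$,

$$2Z-C_1Z^{13/14}-1\le N_{\max}(Z)\le2Z+C_1R(Z). \tag{4}$$

We measure lengths in units of $\sqrt{Z/F}$ and energies in units of $\sqrt{F/Z}$. The potential then becomes

$$v=P-Z\sum_i w(x_i),\qquad P=\sum_{i<j}\frac1{d_{ij}},\qquad w=\frac1r+z. \tag{5}$$

We write $\theta$ for the polar angle, $\ell=\min(r,1)$, and $\Lambda=\ell(x)+\ell(y)$ for a pair of points. The letters $C$ and $c$ stand for positive absolute constants that may change from line to line.

## III. Balance of forces

For a vector field $Y$ define

$$K_Y(x,y)=\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^3}.$$

Multiplying $\nabla_iv=0$ by $Y(x_i)$ and summing gives, at any saddle,

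$$\sum_{i<j}K_Y(x_i,x_j)=Z\sum_iY(x_i)\cdot\Bigl(\frac{x_i}{r_i^3}-e\Bigr). \tag{6}$$

The choice $Y=x$ shows that

$$v=-2Z\sum_i z_i,\qquad V_s=-2\sqrt{ZF}\sum_iz_i . \tag{7}$$

In this section and the next we consider a saddle with $V_s\le0$, that is, with $\sum z_i\ge0$.

Take the electron for which the convex function $r+z$ is largest. The repulsion of the others has a non-negative component along the gradient $x/r+e$. The balance of forces therefore requires $(1+\cos\theta)(r^{-2}-1)\ge0$. Hence $r_i+z_i\le2$ for all $i$, and $\sum r_i\le2N$.

For $Y=\ell x$ we have

$$2(\ell_ix_i-\ell_jx_j)\cdot(x_i-x_j)=\Lambda_{ij}d_{ij}^2+(\ell_i-\ell_j)(r_i^2-r_j^2)\ge\Lambda_{ij}d_{ij}^2 .$$

The right-hand side of (6) is at most $Z\sum(1+r_i)$, so that

$$\sum_{i<j}\frac{\Lambda_{ij}}{d_{ij}}\le6ZN. \tag{8}$$

At least $N/2$ electrons have $r_i\le4$, and any two of them contribute at least $1/4$ to this sum. Thus $N(N-2)/32\le6ZN$, or

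$$N\le192Z+2 . \tag{9}$$

We also need a local bound near the upfield point $p=-e$. For $\delta\le1/4$ let $B_\delta$ be the ball of radius $\delta$ around $p$, and put $Y_0=(x-p)\min(1,\delta/|x-p|)$. This is the gradient of a convex function, so $K_{Y_0}\ge0$, and $K_{Y_0}=1/d$ for pairs in $B_\delta$.

Let $Y=\chi Y_0$, where $\chi\ge0$ is a fixed smooth function equal to 1 on $B_{1/2}$ and to 0 outside $B_{3/4}$. Then $K_Y\ge\chi(x)K_{Y_0}-C\delta/d$, and $K_Y$ vanishes unless $\Lambda\ge1/4$. The right-hand side of (6) is at most $C\delta ZN$. With (8) we obtain

$$\sum_{i<j,\ x_i,x_j\in B_\delta}\frac1{d_{ij}}\le C\delta ZN. \tag{10}$$

## IV. The upper limit

The origin of the number $2Z$ can be seen in the function

$$W=\frac1r-z,$$

the potential of a repulsive nucleus in the field. Its only stationary point is $p$, where $W=2$. A continuous charge $2Z$ can be spread over any closed level surface of $W$ in such a way that the total field is reversed inside. The fields on the two sides are then opposite, and the layer is in equilibrium. This observation is not needed in the proof, but it suggests using in (6) the vector field

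$$X=x+(W-2)\frac{\nabla W}{g},\qquad g=|\nabla W|^2=r^{-4}+2r^{-2}\cos\theta+1 . \tag{11}$$

We set $X(0)=0$ and $X(p)=p$. Since $x\cdot\nabla W=-1/r-z$, we have $X\cdot(x/r^3+e)=2(1+z)$. With $G=X\cdot x/r^3$ and $K=K_X$, Eq. (6) becomes

$$\sum_{i<j}K(x_i,x_j)=2Z\sum_iG(x_i)-2Z\Bigl(N+\sum_iz_i\Bigr). \tag{12}$$

The task is to bound the left-hand side from below.

### Positivity of the kernel

Let $n=\nabla W/\sqrt g$ and $f=(W-2)/g$, and let $H=(3x\otimes x-r^2I)/r^5$ be the Hessian of $W$. Then

$$\nabla X=I+n\otimes n+f\,(H-2n\otimes Hn).$$

This is bounded at infinity. It is also bounded near $p$, where $g\asymp|x-p|^2$ and $W-2=O(|x-p|^2)$. Near the nucleus we use the explicit form

$$X=r\,\frac{(2+3z+r^3)\,x-r^2(1-2r-zr)\,e}{1+2zr+r^4}.$$

It shows that $X=2rx+O(r^3)$, with a remainder whose gradient is $O(r^2)$. Altogether $X$ is Lipschitz, and

$$|\nabla X|\le C\ell,\qquad|X|\le Cr\ell,\qquad|\nabla G|\le C\ell/r^2 . \tag{13}$$

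Let $\Pi=I-n\otimes n$. Because $H$ is traceless, the symmetric part of $\nabla X$ is

$$T=\Pi+f\,\Pi H\Pi+\bigl(2+f\operatorname{tr}\Pi H\Pi\bigr)\,n\otimes n .$$

If $\lambda_1,\lambda_2$ are its eigenvalues perpendicular to $n$, the eigenvalue along $n$ is therefore $\lambda_1+\lambda_2$. From $|\Pi x|^2=r^2\sin^2\theta/g$ we find

$$\lambda_1=1-\frac f{r^3},\qquad\lambda_2=\lambda_1+\frac{3f\sin^2\theta}{r^3g}.$$

Put $s=r-1$ and $u=1+\cos\theta\ge0$, so that

$$g=\frac{s^2(r+1)^2}{r^4}+\frac{2u}{r^2},\qquad W-2=\frac{s^2}r-ru,\qquad |x-p|^2=s^2+2ru .$$

Substitution gives

$$r^3g\,\lambda_1=s^2(r+2)+3ru,$$

$$r^3g^2\lambda_2=\frac{s^4(r+2)(r+1)^2}{r^4}+\frac u{r^3}\Bigl[(11r^2+10r+3)s^2-3(3r+1)s\,(r^2u)+3(r^2u)^2\Bigr]. \tag{14}$$

The bracket is a quadratic form in $s$ and $r^2u$ with discriminant $-(51r^2+66r+27)<0$. Both eigenvalues are thus positive away from $0$ and $p$. They behave like $2r$ as $r\to0$ and tend to 1 as $r\to\infty$, uniformly in the direction. Near $p$ we have $\lambda_1\ge c$ and

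$$\lambda_2\ge c\,\frac{s^4+u^3}{(s^2+u)^2}\ge c\,(s^2+u).$$

Therefore

$$\lambda_1,\lambda_2\ge c\,\ell\,\min(1,|x-p|^2). \tag{15}$$

This has two consequences. First, $d\,K(x,y)$ is the average of $T$, taken in the direction of $x-y$, over the segment from $x$ to $y$. On at least three quarters of any segment, the distance from a given point is at least one ninth of its larger end-point value. Applying this to the points $0$ and $p$ gives $K\ge0$ for all pairs, and for $\delta\le1/4$

$$K(x,y)\ge c_0\delta^2\Lambda/d\qquad\text{unless }x,y\in B_\delta , \tag{16}$$

with an absolute constant $c_0>0$.

Second, let $\nu$ be a smooth charge density of compact support and arbitrary sign, with Coulomb field $E$. Then $4\pi\nu E=\operatorname{div}(E\otimes E-\frac12|E|^2I)$. We integrate by parts, and the boundary term vanishes since $|X||E|^2=O(r^{-3})$. The result is

$$\begin{aligned}\iint K\,\nu\nu=2\int\nu\,X\cdot E&=\frac1{2\pi}\int\Bigl(\tfrac12|E|^2\operatorname{tr}T-E\cdot TE\Bigr)\\&=\frac1{2\pi}\int\bigl(\lambda_2E_1^2+\lambda_1E_2^2\bigr)\ge0,\end{aligned} \tag{17}$$

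where $E_1,E_2$ are the components along the two eigenvectors perpendicular to $n$.

### From smooth densities to point charges

For $0<\eta\le1/4$ replace electron $i$ by a smooth spherical unit charge $\nu_i$ of fixed profile and radius $\eta\ell_i$. Let $K^\eta_{ij}=\iint K\nu_i\nu_j$. Since $|K|\le C\Lambda/d$ by (13), we have $K^\eta_{ij}\le C/\eta$, also for $i=j$.

We apply (17) to $\nu=\sum\nu_i-2Z\nu_0$, where $\nu_0$ is a spherical unit charge that shrinks onto the nucleus. If $Q(r)$ is the charge of $\nu_0$ within radius $r$, then $\iint K_{rx}\nu_0\nu_0=2\int Q\,dQ=1$. As $X=2rx+O(r^3)$, the self term $\iint K\nu_0\nu_0$ tends to 2. The cross terms tend to $\int G\nu_i$, which equals $G(x_i)+O(\eta)$ by (13). Hence

$$\sum_{i<j}K^\eta_{ij}\ge2Z\sum_iG(x_i)-4Z^2-C\eta ZN-CN/\eta . \tag{18}$$

It remains to compare $K^\eta_{ij}$ with $K_{ij}=K(x_i,x_j)$. Write $t=d_{ij}/\Lambda_{ij}$. If $t\ge2\eta$, the smearing changes $x_i-x_j$ by at most $\eta\Lambda\le d/2$ and the values of $X$ by at most $C\eta\Lambda^2$. In this case $|K^\eta_{ij}-K_{ij}|\le C\eta/t^2$. Combined with $K^\eta_{ij}\le C/\eta$, this gives for every pair

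$$K^\eta_{ij}\le K_{ij}\,\mathbf 1_{2\eta\le t}+\frac Ct\min\Bigl(\frac\eta t,\frac t\eta\Bigr). \tag{19}$$

The error is dangerous only for $\eta\approx t$, so we average over many values of $\eta$. Let

$$\eta_0=Z^{-1/2},\qquad a=\frac{4\ln\ln Z}{\ln Z},\qquad q(t)=\min\{1,(\eta_0/t)^a\},$$

with $Z$ so large that $a\le1/2$ and $\eta_0<1/4$. Choose $\eta\in[\eta_0,1/4]$ with $\operatorname{Prob}(\eta>t)=q(t)$ for $t<1/4$. This distribution has density $a\,q(\eta)/\eta$ and an atom at $1/4$ of weight $\vartheta=(4\eta_0)^a\le2/\ln^2Z$. Direct integration gives

$$\langle\eta\rangle\le\vartheta,\qquad\bigl\langle\min(\eta/t,\,t/\eta)\bigr\rangle\le3a\,q(t)+\vartheta .$$

For $t<1/2$ the probability of $2\eta>t$ is at least $q(t)$, and for $t\ge1/2$ we have $q(t)\le\vartheta$. The average of (19) is therefore

$$\langle K^\eta_{ij}\rangle\le K_{ij}+\frac{C\vartheta}t+\mathbf 1_{t<1/2}\;q(t)\Bigl(\frac{C_0a}t-K_{ij}\Bigr),$$

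with an absolute constant $C_0$.

Take $\delta^2=C_0a/c_0$, which is below $1/16$ for large $Z$. By (16) the last term can be positive only for pairs in $B_\delta$, and there it is at most $2C_0a/d_{ij}$. Summing with the help of (8) and (10), we get

$$\sum_{i<j}\langle K^\eta_{ij}\rangle\le\sum_{i<j}K_{ij}+C(\vartheta+a^{3/2})ZN. \tag{20}$$

When (12) and the average of (18) are inserted into (20), the terms with $G$ cancel and leave

$$N+\sum_iz_i\le2Z+CN\bigl(a^{3/2}+\vartheta+Z^{-1/2}\bigr).$$

By (9) the last term is at most $CR(Z)$. With (7) this proves (A).

## V. Escape along field lines

To produce saddles we first need $N$ paths, one for each electron, along which the electrons can be pulled out in any order without the energy reaching zero. More precisely, we construct disjoint continuous curves $x_i(r)$, $0<r<\infty$, with $|x_i(r)|=r$. On each curve $w$ is non-negative and diverges at both ends, and for all choices of the radii $r_1,\dots,r_N$

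$$v\le-\kappa\sum_iw(x_i)\le-\kappa'<0 . \tag{21}$$

### Straight paths

For $Z>N-1$ straight rays suffice. Choose unit vectors $\omega_i$ that minimize $\sum_{i<j}1/|\omega_i-\omega_j|$ on the cap $\cos\theta\ge\gamma$, with $\gamma>0$ small. Each $\omega_i$ minimizes the potential of the others on the cap. That potential has mean $N-1$ over the whole sphere, so its value at $\omega_i$ is at most $2(N-1)/(1-\gamma)$. Furthermore,

$$\frac1{|r_i\omega_i-r_j\omega_j|}\le\frac1{\sqrt{r_ir_j}\,|\omega_i-\omega_j|}\le\frac{1/r_i+1/r_j}{2|\omega_i-\omega_j|}.$$

Thus $P\le\frac{N-1}{1-\gamma}\sum1/r_i$. Since $w\ge1/r+\gamma r$ on the rays, (21) follows.

### Curved paths

To get down to $Z\approx N/2$ we use the lines of the field $\mathcal E=-\nabla W=x/r^3+e$. With $\sigma=\sin(\theta/2)$ and azimuth $\varphi$, define

$$\beta=2\sigma(\cos\varphi,\sin\varphi),\qquad b=\beta\sqrt{1+r^2(1-\sigma^2)} .$$

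The flux of $\mathcal E$ through the spherical cap of radius $r$ and opening angle $\theta$ is $\pi|b|^2$. Hence $b$ labels the field lines, and $d^2b$ is the element of flux. One checks that

$$4-|b|^2=4(1-\sigma^2)(1-r^2\sigma^2),\qquad\frac{\partial|b|^2}{\partial|\beta|^2}=(1-r^2\sigma^2)+r^2(1-\sigma^2)=rw . \tag{22}$$

Each line with $|b|<2$ therefore starts at the nucleus and meets the sphere of radius $r$ in exactly one point $x(b,r)$. On these lines

$$w\ge\sqrt{4-|b|^2},\qquad z\ge r-2,\qquad1/\ell\le w+1 . \tag{23}$$

The first inequality follows from (22) by comparing arithmetic and geometric means, and the second from $r\sigma<1$.

We begin with a continuous charge. Let $r(b)>0$ be a measurable function on the disk $|b|<2$ with finitely many values. Let $\rho$ be the distribution that places the charge $d^2b/2\pi$ at $x(b,r(b))$. We claim that

$$\frac12\iint\frac{d\rho(x)\,d\rho(y)}{|x-y|}\le\int w\,d\rho . \tag{24}$$

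To see this, let $D=\{x(b,r):r<r(b)\}$. Integration along the field lines gives, for any test function $\psi$,

$$\int_D\mathcal E\cdot\nabla\psi=2\pi\int\psi\,d\rho-4\pi\psi(0). \tag{25}$$

Consequently the field $J=2x/r^3-2\,\mathbf 1_D\,\mathcal E$ has divergence $4\pi\rho$. It equals $-2e$ in $D$ and $2x/r^3$ outside. The Coulomb field has the least energy among all fields with this divergence. The left-hand side of (24) is therefore at most

$$\frac1{8\pi}\int|J|^2=\frac1{2\pi}\Bigl(|D|+\int_{\mathbb R^3\setminus D}r^{-4}\Bigr).$$

Now use (25) with $\psi=z+1/\max(r,r_0)$, where the ball of radius $r_0$ lies in $D$ up to a null set. The integrals of $z/r^3$ cancel, and the last expression is found to equal $\int w\,d\rho$. This proves (24).

For point charges let $N$ be large, and set $\varepsilon=N^{-1/14}$ and $h^2=4\pi(1-\varepsilon)/N$. The disk $|b|^2\le4-\varepsilon$ contains at least $N$ cells of a square lattice with spacing $h$. Select $N$ of them, with centers $b_i$, and let $x_i=x(b_i,r_i)$. By (23), $w(x_i)\ge1$ whenever $|b_i|^2\le3$. The annulus $3<|b|^2<4$ contains at most $(\pi+Ch)/h^2\le N/2$ centers, so that

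$$\sum_iw(x_i)\ge N/2 . \tag{26}$$

Put $r(b)=r_i$ on cell $i$. On the rest of the disk, which has area $4\pi\varepsilon$, put $r(b)=1$, so that $w\le2$ there. Let $\mu_i$ be the part of $\rho$ coming from cell $i$, normalized to unit charge, and let $m=2\pi/h^2=N/(2-2\varepsilon)$. Then (24) implies

$$\sum_{i<j}\iint\frac{d\mu_i(x)\,d\mu_j(y)}{|x-y|}\le m\sum_i\int w\,d\mu_i+4\varepsilon m^2 . \tag{27}$$

We need to know how much the field lines are distorted. In the region $|b|^2\le4-\varepsilon/2$ both $1-\sigma^2$ and $1-r^2\sigma^2$ are at least $\varepsilon/8$. With $M=\max(1,r)$, the map $\beta\mapsto b$ has azimuthal stretching factor between $c\varepsilon^{1/2}M$ and $CM$. By (22) its Jacobian lies between $c\varepsilon M^2$ and $CM^2$. The map from the unit sphere to $\beta$ has stretching factors $(1-\sigma^2)^{\pm1/2}$.

Along the sphere of radius $r$, the map $x\mapsto b$ thus stretches by factors between $c\varepsilon^{3/2}/\ell$ and $C/(\varepsilon\ell)$. Also $|\partial_rb|\le1$. It follows that

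$$|x-x_i|\le C\varepsilon^{-3/2}h\,\ell_i\quad\text{on the support of }\mu_i,\qquad d_{ij}\ge c\,\varepsilon^2\Lambda_{ij}|b_i-b_j| . \tag{28}$$

For the second inequality note that $|\nabla b|\le C/(\varepsilon\ell)$. If $d_{ij}\le c\varepsilon^2\ell_i$, the segment from $x_i$ to $x_j$ cannot leave the region, and the gradient bound applies along it. Otherwise we use $|b_i-b_j|\le4$. The same argument holds with $i$ and $j$ interchanged.

By (28), $1/d_{ij}$ exceeds the corresponding term in (27) by at most

$$C\varepsilon^{-3/2}h\,\frac{\Lambda_{ij}}{d_{ij}^2}\le\frac{C\varepsilon^{-11/2}h}{\ell_i\,|b_i-b_j|^2}.$$

On the lattice $\sum_{j\ne i}|b_i-b_j|^{-2}\le Ch^{-2}\ln N$. By (23) and (26), these errors add up to at most $CN^{25/28}\ln N\sum w(x_i)$. Moreover $\int w\,d\mu_i\le w(x_i)+C\varepsilon^{-3/2}h$. Inserting this into (27) and using (26) once more, we arrive at

$$P\le\bigl(N/2+CN^{13/14}\bigr)\sum_iw(x_i).$$

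Thus (21) holds with

$$\kappa=Z-N/2-CN^{13/14},\qquad\kappa'=\kappa N/2, \tag{29}$$

whenever $\kappa>0$. If $C_1$ is large enough, one of the two constructions applies throughout the ranges of (B) and (C).

## VI. Equilibria without field

The main obstacle to turning these paths into a saddle is that some electrons may shrink onto the nucleus while staying in balance. This requires a field-free equilibrium, that is, a stationary point of $P-ZA$ for some number $k$ of electrons, where $A=\sum1/r_i$. Such equilibria exist, an example being the polygon with equality in (2); see [12] for a recent discussion. We need two facts about them.

First, for given $k$ they occur for finitely many $Z$ only. Scaling gives $P=ZA$, and together with $\nabla P=Z\nabla A$ this makes $Z$ a critical value of $P/A$. By the semialgebraic Sard theorem [13], a smooth semialgebraic function has only finitely many critical values.

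Second, they require many electrons:

$$Z\le6k(1+\ln k). \tag{30}$$

The polygon shows that the order $k\ln k$ cannot be improved. The proof uses a symmetrization over triples, similar to Melnikov's for the Cauchy kernel [14].

Let $A_2=\sum r_i^{-2}$. Apply (6), without the field term, to $Y=(x-x_i)/|x-x_i|$ with $Y(x_i)=0$. The right-hand side is at most $ZA_2$. On the left, a pair $(i,j)$ contributes $d_{ij}^{-2}$. A pair $(j,l)$ that subtends the angle $\alpha$ at $x_i$ contributes

$$\frac{(d_{ij}+d_{il})(1-\cos\alpha)}{d_{jl}^3}\ge\frac{1-\cos\alpha}{d_{jl}^2}.$$

In every triangle the angle opposite the longest side $L$ is at least $\pi/3$. Summation over $i$ therefore gives

$$\sum_i\sum_{j\ne i}\frac1{d_{ij}^2}+\sum_{\rm triples}\frac1{2L^2}\le kZA_2 .$$

Order the distances from electron $i$ as $d_{i,1}\le\dots\le d_{i,k-1}$. The $j$-th neighbor forms $j-1$ triples with $i$ and an earlier neighbor, and these have $L\le2d_{i,j}$. Each triple is counted three times in this way, so

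$$\sum_i\sum_j\frac j{d_{i,j}^2}\le24\,kZA_2 .$$

For the potentials $\phi_i=\sum_j1/d_{i,j}$ the Cauchy–Schwarz inequality now yields

$$\sum_i\phi_i^2\le24\,k(1+\ln k)\,ZA_2 .$$

Finally take $Y=x/r$. If $\alpha$ is the angle between $x_i$ and $x_j$, then $d_{ij}^2\ge2r_ir_j(1-\cos\alpha)$, and hence $K_Y\le(1/r_i+1/r_j)/(2d_{ij})$. Eq. (6) gives $ZA_2\le\frac12\sum\phi_i/r_i$, so that $4Z^2A_2\le\sum\phi_i^2$. Comparison of the two bounds proves (30).

## VII. The saddle

Restrict the radii on the paths of Sec. V to the cube $[1/r_*,r_*]^N$. By (21) we can choose $r_*>1$ so large that $v<-2ZN-1$ on its boundary. The corners of the cube represent the $2^N$ outcomes in which each electron is either bound or free. Consider all continuous maps of the cube into configuration space, with collisions excluded, that agree with the paths on the boundary. Define

$$v_s=\inf_{\rm maps}\ \max_{\rm cube}\ v .$$

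Under any such map $r_i-1$ has opposite signs on the two $i$-th faces. By the Poincaré–Miranda theorem the image contains a configuration with all $r_i=1$, and there $v\ge-2ZN$. Thus

$$-2ZN\le v_s\le-\kappa'<0 . \tag{31}$$

There is a sequence of configurations with

$$v\to v_s,\qquad\ell_i\nabla_iv\to0\quad\text{for all }i. \tag{32}$$

Otherwise, for some $0<\tau<1/2$, the quantity $\Gamma=(\sum\ell_i^2|\nabla_iv|^2)^{1/2}$ would be at least $\tau$ wherever $|v-v_s|\le2\tau$. Consider then the flow

$$\dot x_i=-\chi(v)\,\ell_i^2\,\nabla_iv/\Gamma ,$$

where $0\le\chi\le1$ is smooth, equal to 1 for $|v-v_s|\le\tau$ and to 0 for $|v-v_s|\ge2\tau$. Since $|\dot x_i|\le r_i$, no electron reaches the nucleus or infinity in finite time. Since $v$ does not increase, no two electrons collide. The flow fixes the image of the boundary. After time 2 it has carried any map with maximum below $v_s+\tau$ into one with maximum at most $v_s-\tau$, which contradicts the definition of $v_s$.

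Pass to a subsequence of (32) along which all radii, mutual distances and ratios of radii converge in $[0,\infty]$.

No electron goes to infinity. If one did, we could add up $\nabla_iv$ over all electrons that stay at bounded distance from it. The internal forces cancel and the other Coulomb forces tend to zero. The sum would tend to a non-zero multiple of $e$, contrary to (32).

We may therefore assume that $k$ electrons tend to the nucleus and the others to points different from it. Let $E_0$ be the Coulomb energy of the inner $k$ electrons and the nucleus. Summed over these electrons, $x_i\cdot\nabla_iv$ equals $-E_0+o(1)$, and so $E_0\to0$ by (32). Up to $o(1)$, the total energy is then the energy of the outer electrons around a nucleus of charge $Z-k$ in the same field.

Since $v_s<0$, there is at least one outer electron. Their energy is bounded, so they do not collide. In the limit they form a saddle of $N-k$ electrons for the charge $Z-k$, with energy $v_s$. By scaling, this energy is twice its Coulomb part, and it can be negative only if $Z-k>0$.

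If $k=0$ we have found a saddle with energy $v_s$. Suppose that $k>0$. Let $r_{\min}$ be the smallest radius, and put $y_i=x_i/r_{\min}$ for those electrons for which this ratio stays bounded. For them $r_{\min}^2\nabla_iv\to0$, and the contributions of the field and of all other electrons to this quantity vanish in the limit.

Along a further subsequence the $y_i$ converge, and their limits are distinct. Indeed, if several tended to one point $y$, the sum of $(y_i-y)\cdot r_{\min}^2\nabla_iv$ over them would equal minus their mutual repulsion energy, up to $o(1)$. It would diverge instead of tending to zero. The limit is thus a field-free equilibrium of at most $k$ electrons with nuclear charge $Z$.

For given $N$ such equilibria occur for only finitely many $Z$, by Sec. VI. For all other $Z$ we must have $k=0$, which proves (C).

In the range of (B) we can exclude $k>0$ for every large $Z$. On the one hand, (30) and $k\le2Z$ require

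$$k\ge\frac Z{7\ln Z}.$$

On the other hand, the outer electrons form a saddle of negative energy, so that

$$N-k\le2(Z-k)+CR(Z).$$

This follows from (A) if $Z-k\ge Z_0$, since $R$ is eventually increasing, and from (9) otherwise. Hence

$$k\le2Z-N+CR(Z)\le\frac Z{8\ln Z}+CR(Z).$$

Because $R(Z)=o(Z/\ln Z)$, the two bounds on $k$ are incompatible for large $Z$. So $k=0$, and $v_s$ is the energy of a saddle.

For large $C_1$ and $Z$ we have $\kappa\ge(2Z-N)/4$ in (29), and $N\ge8Z/5$. Eq. (31) then gives

$$V_s=\sqrt{F/Z}\;v_s\le-\tfrac15\sqrt{ZF}\,(2Z-N).$$

This completes the proof of (B), and with it that of (4).

## VIII. Final remarks

The disappearance of the polygon reflects the logarithmic self-energy of a charged ring. Once all shapes are admitted, the repulsion removes the last saddle of negative energy only at $N\approx2Z$. The range $N\le Z$, which is the relevant one for the ionization of neutral atoms and positive ions, lies well within this limit. Close to the limit, for $R(Z)\ll2Z-N\le Z/(8\ln Z)$, statements (A) and (B) together show that the depth of the lowest saddles is of order $\sqrt{ZF}\,(2Z-N)$.

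Some questions remain open. The errors in (4) are not claimed to be optimal. Outside the range of (B), statement (C) leaves out finitely many charges for each $N$, and we have not shown that these avoid the integers. Saddles of positive energy are not restricted by (A). Finally, the results concern the existence and the energy of the saddles; their threshold exponents and their weight in the ionization yield require a separate analysis.
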